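\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\def\cxi{\mathbf{i}}
\def\oM{\overline{\mathcal{M}}}
\def\DR{\mathrm{DR}}
\def\CH{\mathrm{CH}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\sI{\mathsf{I}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title{The necklace relation in the Chow ring and its extension to graphs with any number of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blot, Shadrin and Singh derived Faber's socle intersection numbers from a relation in cohomology between necklaces of double ramification cycles and a multiple of $\lambda_g\lambda_{g-1}$. We remove the factor $\lambda_{g-1}$ from this relation by replacing the necklaces with an explicit sum over graphs with any number of cycles. The result is one member of a family of determinantal relations, which hold in the Chow ring and follow from Pixton's relations. It implies the necklace relation in the Chow ring, for each cyclic order separately, and it also implies the $\lambda_g$-formula.
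\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The socle of the tautological ring of $\mathcal M_g$ is governed by the formula
\begin{align}\label{eq:socle}
\int_{\oM_{g,n}}\lambda_g\lambda_{g-1}\prod_{i=1}^n\psi_i^{d_i}=\frac{|B_{2g}|\,(2g-3+n)!}{2^{2g-1}(2g)!\,\prod_{i=1}^n(2d_i-1)!!},\qquad d_i\geq 1,\quad \sum_{i=1}^n d_i=g-2+n,
\end{align}
conjectured by Faber~\cite{Faber} and first proved in~\cite{GP,Giv}. Blot, Shadrin and Singh~\cite[Proposition 2.1]{BSS} found a tautological relation behind it. For $g,m\geq1$ they prove that, in $H^*(\oM_{g,m})$,
\begin{align}\label{eq:BSS}
\frac1{(m-1)!}\sum_{\Gamma}(\mathsf b_\Gamma)_*\bigg(\bigotimes_{v}\DR_{g(v)}(0,1,-1)\lambda_{g(v)}\bigg)=\frac{2\,(2g)!}{|B_{2g}|\,(2g-2+m)!}\,\lambda_g\lambda_{g-1}\sum_{i=1}^m\prod_{j\neq i}\psi_j .
\end{align}
The sum is over the wheels, or oriented necklaces: these are cycles of $m$ vertices with one leaf each and with $\sum_v g(v)=g-1$. The map $\mathsf b_\Gamma$ is the boundary map, and $\DR$ is the double ramification cycle. The earlier results closest to~\eqref{eq:BSS} are the following.
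\begin{itemize}
\item Its proof rests on the work of Oberdieck--Pixton on the Gromov--Witten classes of an elliptic curve~\cite{OP18,OP23}, which has also been applied to quantum integrable systems~\cite{RSS}. Their holomorphic anomaly equation is proved in cohomology, and its Chow version is stated as an expectation in~\cite{Obe}.
\item The case $m=1$ corresponds to a formula for $\lambda_g$ on the partial compactification of the moduli space of abelian varieties~\cite{EvdG,BFIM}.
\item Determinants of theta classes appear in the tautological projections of product cycles on powers of the universal abelian variety~\cite{Ten}.
\end{itemize}

The class $\lambda_{g-1}$ vanishes on every stratum whose graph has two independent cycles, so~\eqref{eq:BSS} carries no information about these strata. In this note we find the relation that holds before multiplication by $\lambda_{g-1}$. Our main result, Theorem~\ref{thm:main}, has the form
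\[
\sum_\Gamma\frac{\det A_\Gamma\det B_\Gamma}{|\Aut\Gamma|}\,Z_\Gamma=(-1)^g\lambda_g\det\big(A\diag(\psi_1,\dots,\psi_n)B^{t}\big),
\]
where $Z_\Gamma$ is an explicit rational linear combination of products of double ramification cycles on the stratum of $\Gamma$. It strengthens~\eqref{eq:BSS} in three ways.
\begin{itemize}
\item There is no factor $\lambda_{g-1}$. Multiplication by $\lambda_{g-\ell}$ gives, for every $\ell$, a relation for $\lambda_g\lambda_{g-\ell}$ in which only the graphs with at most $\ell$ independent cycles appear.
\item The matrices $A$ and $B$ are arbitrary matrices of the same size with zero row sums. The polynomial $\sum_i\prod_{j\ne i}\psi_j$ is the case of maximal rank.
\item The relation holds in the Chow ring. More precisely, it is a consequence of Pixton's $3$-spin relations.
\end{itemize}
In Section~\ref{sec:wheels} we deduce that~\eqref{eq:BSS} holds in the Chow ring and that the average over the cyclic orders is unnecessary. In Section~\ref{sec:socle} we show that the same relation also gives the socle intersection numbers for curves of compact type, that is, the $\lambda_g$-formula of Faber--Pandharipande~\cite{FP}.

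The proof uses neither the Gromov--Witten theory of the elliptic curve nor modular forms. Its basic step, however, comes from the proof of the holomorphic anomaly equation in~\cite{OP18}: one merges two vertices by taking a residue and evaluates the result by the splitting formula of~\cite{BSSZ}.

\section{Tautological relation with any number of cycles}

\subsection{Statement}
All Chow rings have rational coefficients. We write $[n]=\{1,\dots,n\}$. For a family $(a_j)$ and a set of indices $I$ we write $a_I=\sum_{j\in I}a_j$, and $a|_I$ denotes the subfamily. The class $\DR_g(a)\in\CH^g(\oM_{g,n})$ is polynomial in $a$ on the hyperplane $a_{[n]}=0$ \cite{Pix,Spe}, and $\DR_g(0,\dots,0)=(-1)^g\lambda_g$ \cite{JPPZ}.

Let $2g-2+n>0$ and $1\le k\le n$. Denote by $\mathsf G^k_{g,n}$ the set of connected stable graphs of genus $g$ with $n$ leaves such that:
\begin{itemize}
\item There are $k$ vertices, and the set $I(v)\subset[n]$ of leaves at each vertex $v$ is nonempty.
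\item No edge joins a vertex to itself.
\end{itemize}
The automorphisms of such a graph $\Gamma$ are the permutations of parallel edges.

Let $W_\Gamma\cong H_1(\Gamma,\mathbb R)$ be the space of real functions $w$ on the half-edges that vanish on the leaves and sum to zero over each edge and over each vertex. Its dimension is $h^1(\Gamma)$. We normalize the Lebesgue measure $dw$ so that the lattice of integer functions has covolume $1$. Given a total order $\prec$ on the vertices, let $w_e$ be the value of $w$ on the half of the edge $e$ attached to the larger vertex. For a polynomial $Q$ on $W_\Gamma$ put
\begin{align}\label{eq:coef}
\langle Q\rangle_\Gamma=\frac1{k!\,(2\pi\cxi)^{2h^1(\Gamma)}}\sum_{\prec}\int_{W_\Gamma}Q\Big(\frac w{2\pi\cxi}\Big)\prod_{e}\frac{w_e}{1-e^{-w_e}}\,dw .
\end{align}
A factor with $w_e=0$ equals $1$. An order orients $\Gamma$ without directed cycles, so $\min_e w_e\le-\mathrm{const}\cdot|w|$ with a positive constant, and the integrals converge. We show in Proposition~\ref{prop:res} that $\langle Q\rangle_\Gamma$ is rational if $Q$ has rational coefficients, and that it is a finite sum of residues. Define
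\[
Z_\Gamma=\Big\langle(\mathsf b_\Gamma)_*\bigotimes_{v}\DR_{g(v)}\big((w(h))_{h\in v}\big)\Big\rangle_\Gamma\in\CH^{g+k-1}(\oM_{g,n}).
\]
The edge factor in~\eqref{eq:coef} is a scaling limit, as $q\to1$, of the factor $w/(1-q^w)$ in the graph sum of~\cite{OP18}. This motivates the definition but is not used below.

Let $A$ and $B$ be rational $(k-1)\times n$ matrices with zero row sums. For each vertex $v$ add up the columns of $A$ indexed by $I(v)$. The resulting $k$ columns sum to zero, and we omit one of them to get a square matrix $A_\Gamma$. Define $B_\Gamma$ using the same order of the vertices and the same omitted vertex. The product $\det A_\Gamma\det B_\Gamma$ does not depend on these choices.

\begin{thm}\label{thm:main}
The following relation holds in $\CH^{g+k-1}(\oM_{g,n})$:
\begin{align}\label{eq:main}
\sum_{\Gamma\in\mathsf G^k_{g,n}}\frac{\det A_\Gamma\det B_\Gamma}{|\Aut\Gamma|}\,Z_\Gamma=(-1)^g\lambda_g\det\big(A\diag(\psi_1,\dots,\psi_n)B^{t}\big).
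\end{align}
If the double ramification cycles, including $(-1)^g\lambda_g=\DR_g(0,\dots,0)$, are written by Pixton's formula, then~\eqref{eq:main} is a consequence of Pixton's $3$-spin relations.
\end{thm}

For $k=n$ and $A=B$ with the rows $\mathbf e_l-\mathbf e_n$, $l<n$, the relation reads
\begin{align}\label{eq:top}
\sum_{\Gamma\in\mathsf G^n_{g,n}}\frac{Z_\Gamma}{|\Aut\Gamma|}=(-1)^g\lambda_g\sum_{i=1}^n\prod_{j\neq i}\psi_j .
\end{align}
For $i\ne j$ and $L\subset[n]\setminus\{i,j\}$, the rows $\mathbf e_l-\mathbf e_i$ for $A$ and $\mathbf e_l-\mathbf e_j$ for $B$, $l\in L$, give a formula for the single monomial $\lambda_g\prod_{l\in L}\psi_l$.

For example, let $g=n=2$ in~\eqref{eq:top}. The sum contains one tree, two necklaces, and the graph with three parallel edges, for which $\langle1\rangle_\Gamma/|\Aut\Gamma|=\frac1{180}$. Intersection with $\psi_1\psi_2$ gives $\frac1{576}+0+0+\frac1{180}=\frac7{960}$. In particular, the necklaces alone are not enough once $\lambda_{g-1}$ is removed.

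\subsection{The coefficients as residues}
Let $\varsigma(z)=e^{z/2}-e^{-z/2}$ and $P(z)=\varsigma(z)^{-2}$. Consider a connected graph $\Gamma$ on the vertices $1,\dots,k$ in which no edge joins a vertex to itself. Let $Q$ be a polynomial in independent variables $w_h$, one for each half of each edge. Define $Q[P](z_1,\dots,z_k)$, linearly in $Q$, by the substitution
\[
w_h^aw_{h'}^b\longmapsto\partial_{z_u}^a\partial_{z_v}^bP(z_u-z_v),\qquad a,b\ge0,
\]
for every edge $\{h,h'\}$ with $h\in u$ and $h'\in v$. Let $\mathcal F_k$ be the $\mathbb Q$-span of these functions for all $\Gamma$ and all monomials $Q$, so that $\mathcal F_1=\mathbb Q$. For $F\in\mathcal F_k$ the coefficients of the polar part of $F$ at $z_i=z_j$ lie in $\mathcal F_{k-1}$. Put
\[
\sI(F)=\frac{(-1)^{k-1}}{(2\pi)^k}\int_{[0,2\pi]^k}dt\int_{\mathbb R^k/\mathbb R}F(x+\cxi t)\,dx ,
\]
where the inner integral is computed by setting any one of the $x_i$ to zero. If the $t_i$ are distinct modulo $2\pi$, the integrand decays exponentially, because the graphs are connected. By Cauchy's theorem the inner integral depends only on the order of the $t_i$.

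Equation~\eqref{eq:res1} below is a version, for the cylinder, of the anomaly formula for elliptic functions in~\cite[Appendix A]{OP18}; see also~\cite{Dij,LZ}.

\begin{prop}\label{prop:res}
We have $\sI(Q[P])=\langle Q|_{W_\Gamma}\rangle_\Gamma$. For $k\ge2$ and $F\in\mathcal F_k$,
\begin{align}
\sum_{j:\,j\ne i}\sI\big(\Res_{z_i=z_j}F\big)&=0\qquad\text{for each }i,\label{eq:res0}\\
\sum_{i<j}\sI\big(\Res_{z_i=z_j}(z_i-z_j)F\big)&=(k-1)\,\sI(F).\label{eq:res1}
\end{align}
In particular, $\sI(F)\in\mathbb Q$ by induction on $k$.
\end{prop}

\begin{proof}
For $-2\pi<\operatorname{Im}z<0$ we have the Fourier integral
\[
P(z)=\frac1{(2\pi\cxi)^2}\int_{\mathbb R}\frac{w}{1-e^{-w}}\,e^{wz/(2\pi\cxi)}\,dw .
\]
Order the vertices by decreasing $t_i$ and insert this formula for each edge. The derivatives produce $Q(w/2\pi\cxi)$. By Fourier inversion, the integral over $x$ restricts $w$ to $W_\Gamma$ and contributes $(2\pi)^{2k-2}$. Since there are $h^1(\Gamma)+k-1$ edges, we obtain~\eqref{eq:coef}.

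Now fix all variables except $z=z_i$. Then $F$ is a $2\pi\cxi$-periodic function $f(z)$ with poles only at the points $z_j+2\pi\cxi\mathbb Z$, and it decays exponentially as $\operatorname{Re}z\to\pm\infty$. Hence $\sum_j\Res_{z_j}f=0$, which proves~\eqref{eq:res0}.

Integrating $zf(z)$ over the boundary of the strip $t<\operatorname{Im}z<t+2\pi$, we get
\[
-\int_{\mathbb R}f(x+\cxi t)\,dx=\sum_{j\ne i}\Big(\Res_{z_j}(z-z_j)f+(x_j+\cxi t+\cxi\tau_j)\Res_{z_j}f\Big),
\]
where $\tau_j\in(0,2\pi)$ is congruent to $t_j-t$ modulo $2\pi$. Average over $t\in[0,2\pi]$. Every $\tau_j$ has mean $\pi$ and the residues of $f$ sum to zero, so the terms $\cxi t+\cxi\tau_j$ drop out. Let $i<k$, put $x_k=0$, and integrate over the remaining variables. This gives
\begin{align}\label{eq:TU}
\sI(F)=\sum_{j\ne i}(T_{ij}+U_{ij}),\qquad T_{ij}=\sI\big(\Res_{z_i=z_j}(z_i-z_j)F\big),\quad U_{ij}=\sI\big(x_j\Res_{z_i=z_j}F\big),
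\end{align}
where in $U_{ij}$ the factor $x_j$ is inserted in the integral. In particular, $U_{ik}=0$.

For distinct $i,j<k$ write the polar part of $F$ at $z_i=z_j$ as $\sum_{r\ge0}F_r(z_j)(z_i-z_j)^{-r-1}$. Then
\[
\Res_{z_j=z_i}F=-F_0+F_1'-\tfrac12F_2''+\cdots,\qquad \Res_{z_j=z_i}(z_j-z_i)F=F_1-F_2'+\cdots .
\]
Integration by parts gives $T_{ji}=T_{ij}$ and $U_{ij}+U_{ji}=-T_{ij}$. Therefore the sum of~\eqref{eq:TU} over $i<k$ is~\eqref{eq:res1}.
\end{proof}

\subsection{Splitting of the double ramification cycles}
We recall Pixton's formula. Let $G$ be an arbitrary stable graph and let $a\in\mathbb Z^n$, $a_{[n]}=0$. A weighting modulo $r$ is a function $w$ from the half-edges to $\{0,\dots,r-1\}$ that, modulo $r$, equals $a_j$ on the leaf $j$ and sums to zero over each edge and each vertex. Choose a first half of each edge $e$; in this subsection $w_e$ is its weight. For a polynomial $f$ in the $w_e$, the sum $r^{-h^1(G)}\sum_wf(w)$ is a polynomial in $r$ for large $r$ \cite[Appendix]{JPPZ}. Denote its value at $r=0$ by $\mu_{G,a}(f)$. Pixton's class is the following element of the strata algebra, the formal span of the decorated stable graphs:
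\[
\mathsf P_g(a)=\sum_G\frac1{|\Aut G|}(\mathsf b_G)_*\bigg(\prod_{j=1}^ne^{a_j^2\psi_j/2}\;\mu_{G,a}\Big(\prod_ef_e(w_e)\Big)\bigg),\qquad f_{\{h,h'\}}(w)=\frac{1-e^{w^2(\psi_h+\psi_{h'})/2}}{\psi_h+\psi_{h'}} .
\]
Here the usual product $w(h)w(h')=w_e(r-w_e)$ has been evaluated at $r=0$.

The part of degree $g$ represents $\DR_g(a)$ \cite{JPPZ}. The parts of degree greater than $g$ are called the double ramification relations. They vanish in the Chow ring and are consequences of Pixton's $3$-spin relations~\cite{CJ}. For the rest of this section we work in the strata algebras modulo the ideals generated by the double ramification relations and their push-forwards under the boundary maps. It suffices to prove~\eqref{eq:main} in this quotient.

The next formula is the splitting formula of~\cite{BSSZ}; see also~\cite[Proposition 3.1]{CSS}. We give a proof because we need it in this quotient. The symbol $\boxtimes_p$ denotes gluing along $p$ pairs of points, and unstable terms are omitted.

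\begin{prop}\label{prop:split}
For $i\neq j$ we have, modulo the double ramification relations,
\begin{align}\label{eq:split}
(a_i\psi_i-a_j\psi_j)\DR_g(a)=\sum\frac1{p!}\bigg(\sum_{c\in\mathbb Z_{>0}^p}-\sum_{c\in\mathbb Z_{<0}^p}\bigg)|c_1\cdots c_p|\;\DR_{g_1}(a|_I,-c)\boxtimes_p\DR_{g_2}(a|_J,c).
\end{align}
The outer sum is over $I\sqcup J=[n]$ with $i\in I$, $j\in J$, over $p\ge1$, and over $g_1+g_2+p-1=g$. The inner sums are over $c$ with $c_1+\dots+c_p=a_I$.
\end{prop}

\begin{proof}
For a spanning tree $T$ of $G$, let $w^T$ be the integer weighting with leaf weights $a$ that vanishes on the edges outside $T$. For $e\notin T$ let $\gamma^T_e$ be the cycle in $T\cup e$ that contains $e$ with coefficient $1$. Write $x\cdot w=\sum_ex_ew_e$. Zagier's spanning tree formula (see~\cite[Theorem 3]{Pix}) can be written as
\begin{align}\label{eq:zagier}
\mu_{G,a}(e^{x\cdot w})=\sum_Te^{x\cdot w^T}\prod_{e\notin T}\frac{x_e}{e^{x\cdot\gamma_e^T}-1}.
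\end{align}

We first verify it in this form. On the torus $\mathbb G_m^{V(G)}/\mathbb G_m$ consider the characters $\zeta^a=\prod_v\zeta_v^{a_{I(v)}}$ and $\zeta_e=\zeta_u/\zeta_v$, where the first half of $e$ is at $u$ and the second is at $v$. By orthogonality of characters, $\sum_we^{x\cdot w}$ is the mean of
\[
\zeta^a\prod_e\frac{e^{rx_e}-1}{e^{x_e}\zeta_e-1}
\]
over the $r$-torsion points. Regard the $e^{x_e}$ as independent transcendentals. At any point of the torus the edges with $e^{x_e}\zeta_e=1$ form a forest, so the functions $N_T=\prod_{e\notin T}(e^{x_e}\zeta_e-1)$ have no common zero. By the Nullstellensatz, $\zeta^a=\sum_TL_TN_T$ for some Laurent polynomials $L_T$. The $\zeta_e$, $e\in T$, are coordinates on the torus. At the point $\zeta_e=e^{-x_e}$, $e\in T$, all $N_{T'}$ with $T'\neq T$ vanish, so there $L_T$ takes the value $e^{x\cdot w^T}\prod_{e\notin T}(e^{x\cdot\gamma_e^T}-1)^{-1}$.

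For $r>|d|$ the mean of $\zeta^{-d}(e^{rx}-1)/(e^x\zeta-1)$ over the $r$-th roots of unity is $e^{dx}$ if $d\ge0$ and $e^{(d+r)x}$ if $d<0$. Hence, for large $r$,
\[
\sum_we^{x\cdot w}=\sum_TM_T\prod_{e\notin T}(e^{rx_e}-1),
\]
where $M_T$ is a fixed polynomial in the $e^{rx_e}$ whose value at $r=0$ is the value of $L_T$ found above. Clear the denominators, which do not depend on $r$, divide by $r^{h^1(G)}$, and put $r=0$ in each Taylor coefficient. This proves~\eqref{eq:zagier}. It also shows that $\mu_{G,a}(f)$ is polynomial in $a$.

Apply $D=\partial_{a_i}-\partial_{a_j}$ to~\eqref{eq:zagier}. We have $D(x\cdot w^T)=\sum\pm x_e$, the sum over the edges of the path in $T$ between the leaves $i$ and $j$. A pair $(T,e)$ with $e$ on this path is equivalent to the following data: a division of $G$ into connected graphs $G_1\ni i$ and $G_2\ni j$ joined by a set $C$ of edges, spanning trees $T_1,T_2$ of $G_1,G_2$, and an edge $e\in C$.

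Fix $C,T_1,T_2$. Let $p=|C|$, and let $I,J\subset[n]$ be the leaves on $G_1,G_2$. For $e\in C$ put $(\epsilon_e,\kappa_e)=(1,0)$ if the first half of $e$ is on $G_2$, and $(\epsilon_e,\kappa_e)=(-1,1)$ otherwise. The integer weightings supported on $T_1\cup T_2\cup C$ are parametrized by $c_e=\epsilon_ew_e$, $e\in C$, with $\sum c_e=a_I$. On these weightings write $e^{x\cdot w}=q_0\prod_{e\in C}q_e^{c_e}$. The factors in~\eqref{eq:zagier} for the edges inside $G_1$ and $G_2$ do not depend on the choice of $e\in C$. The remaining factors, summed over $e\in C$, give
\[
q_0\prod_{e\in C}\epsilon_ex_e\cdot\sum_{e\in C}q_e^{a_I}\prod_{e'\in C\setminus e}\frac{-(q_{e'}/q_e)^{\kappa_{e'}}}{1-q_{e'}/q_e}
=\prod_{e\in C}\epsilon_ex_e\cdot\bigg((-1)^{p-1}\sum_{c\ge\kappa}+\sum_{c<\kappa}\bigg)e^{x\cdot w},
\]
with componentwise inequalities. This equality follows by expanding the partial fraction decomposition of $\prod_{e\in C}(1-q_et)^{-1}$ at $t=0$ and at $t=\infty$.

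Now sum over $T_1,T_2$ by~\eqref{eq:zagier} and take Taylor coefficients in $x$. For arbitrary polynomials $f_e$ we obtain
\[
D\mu_{G,a}\Big(\prod_ef_e\Big)=\sum_C\bigg((-1)^{p-1}\sum_{c\ge\kappa}+\sum_{c<\kappa}\bigg)\prod_{e\in C}\epsilon_ef_e'(\epsilon_ec_e)\;\mu_{G_1,(a|_I,-c)}\Big(\prod_{e\in G_1}f_e\Big)\,\mu_{G_2,(a|_J,c)}\Big(\prod_{e\in G_2}f_e\Big).
\]
In Pixton's formula $\epsilon_ef_e'(\epsilon_ec_e)=-c_e\,e^{c_e^2(\psi_h+\psi_{h'})/2}$. This vanishes for $c_e=0$, and the exponential supplies the factors for the new leaves of $G_1$ and $G_2$. Summation over $G$ gives the identity
\[
D\mathsf P_g(a)=(a_i\psi_i-a_j\psi_j)\mathsf P_g(a)-\sum\frac1{p!}\bigg(\sum_{c>0}-\sum_{c<0}\bigg)|c_1\cdots c_p|\;\mathsf P_{g_1}(a|_I,-c)\boxtimes_p\mathsf P_{g_2}(a|_J,c)
\]
in the strata algebra. Take the part of degree $g+1$. By polynomiality, the left-hand side is a linear combination of double ramification relations. In the last sum the degrees of the two factors add up to $g_1+g_2$, so modulo the relations they are equal to $g_1$ and $g_2$.
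\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: merging two vertices.}
A \emph{decoration} $X$ assigns to each genus $g'$, each nonempty $K\subset[n]$ and each finite set $H$ with $2g'-2+|K|+|H|>0$ a class on $\oM_{g',K\sqcup H}$. This class depends polynomially on independent variables $w_h$, $h\in H$, and the assignment is compatible with bijections of the sets $H$. We write $X\equiv Y$ if $X$ and $Y$ agree for $w_H=0$, and we put $\partial X=w_HX$. For decorations $X_1,\dots,X_k$ define
\[
F(X_1,\dots,X_k)=\sum_\Gamma\frac{\big((\mathsf b_\Gamma)_*(X_1\otimes\dots\otimes X_k)\big)[P]}{|\Aut\Gamma|},\qquad Z(X_1,\dots,X_k)=\sI\big(F(X_1,\dots,X_k)\big).
\]
The sum is over the graphs $\Gamma\in\mathsf G^k_{g,n}$ with all numberings of their vertices, and $X_i$ is placed at the $i$-th vertex. The map $Z$ is symmetric. By the first statement of Proposition~\ref{prop:res}, it depends on its arguments only up to $\equiv$.

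For $r=0,1$ define a decoration $X_{(r)}Y$ by its value on $(g',K,H)$:
\[
X_{(r)}Y=\sum\frac1{p!}\Res_{z=0}\;z^re^{w_{H'}z}\,\big(X_{g_1,I,H'\sqcup[p]}\boxtimes_pY_{g_2,J,H''\sqcup[p]}\big)[P](z,0).
\]
The sum is over $I\sqcup J=K$, $H'\sqcup H''=H$, $p\ge1$ and $g_1+g_2+p-1=g'$, and $[P]$ is applied only to the $p$ new edges. Then
\begin{align}\label{eq:merge}
\Res_{z_1=z_2}(z_1-z_2)^rF(X_1,\dots,X_k)=F\big((X_1)_{(r)}X_2,X_3,\dots,X_k\big).
\end{align}
Indeed, only the graphs with $p\geq1$ edges between the first two vertices have a pole, and we contract these edges. The factor $e^{w_{H'}z}$ is Taylor's formula, which moves the other half-edges of the first vertex from $z_1=z_2+z$ to $z_2$. If the first two vertices are joined to a third one by $p'$ and $p''$ edges, then the sum over $H'\sqcup H''$ turns the automorphism factor $1/(p'+p'')!$ into $1/(p'!\,p''!)$.

We write $[X,Y]=X_{(0)}Y$ and $X\circ Y=X_{(1)}Y$. The bracket is a cycle-valued form of the quantum commutator of Buryak--Rossi~\cite{BR}. We have
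\begin{align}\label{eq:rules}
[X,Y]\equiv-[Y,X],\qquad X\circ Y\equiv Y\circ X,\qquad[\partial X,Y]=0,\qquad(\partial X)\circ Y=-[X,Y].
\end{align}
The first two rules follow from the substitution $z\mapsto-z$, since $P$ is even and $w_{H''}=-w_{H'}$ for $w_H=0$. The last two hold because replacing $X$ by $\partial X$ applies $\partial_z$ to $e^{w_{H'}z}(X\boxtimes_pY)[P](z,0)$.

\smallskip
\emph{Step 2: the splitting formula for decorations.}
For $i\in I\subset[n]$ let $O_I^i$ be the following decoration. It vanishes unless $K=I$. For $K=I$ it is the double ramification cycle with the weights $w_h$ on $H$, the weight $-w_H$ at $i$, and the weight $0$ at the other leaves. Put $O_I=O_I^{\min I}$. Since $O_I^i\equiv O_I$, there are decorations $R_I^i$ such that $O_I^i=O_I+\partial R_I^i$.

We have $P(z)=\sum_{c>0}ce^{-cz}$ for $\operatorname{Re}z>0$ and $P(z)=\sum_{c<0}|c|e^{-cz}$ for $\operatorname{Re}z<0$. Consider the graph with two vertices and $p$ edges, a polynomial $Q$ and an integer $d$. The residue of $e^{dz}Q[P](z,0)$ at $z=0$ is the difference of the constant terms of its two expansions, that is,
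\[
\Res_{z=0}e^{dz}Q[P](z,0)=\bigg(\sum_{c\in\mathbb Z_{>0}^p}-\sum_{c\in\mathbb Z_{<0}^p}\bigg)|c_1\cdots c_p|\,Q(-c,c),\qquad c_1+\dots+c_p=d .
\]
Apply~\eqref{eq:split} on $\oM_{g',K\sqcup H}$, with integer weights $w_h$ such that $w_H=0$, the weights $\varepsilon$ and $-\varepsilon$ at two leaves $i,j\in K$, and the weight $0$ at the other leaves. The left-hand side is $\varepsilon(\psi_i+\psi_j)\DR_{g'}$. The right-hand side is the sum of the terms $\frac1{p!}\Res_{z=0}e^{(\varepsilon+w_{H'})z}(O_I^i\boxtimes_pO_J^j)[P](z,0)$. Both sides are polynomial in $\varepsilon$ and $w$. Comparing the coefficients of $\varepsilon^0$ and $\varepsilon^1$ and using~\eqref{eq:rules}, we get
\begin{align}
\sum_{\substack{I\sqcup J=K\\ i\in I,\ j\in J}}[O_I,O_J]&\equiv0,\label{eq:S0}\\
\sum_{\substack{I\sqcup J=K\\ i\in I,\ j\in J}}\Big(O_I\circ O_J-[R_I^i,O_J]-[R_J^j,O_I]\Big)&\equiv(\psi_i+\psi_j)\,O_K.\label{eq:S1}
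\end{align}

\smallskip
\emph{Step 3: odd variables.}
Let $\Lambda$ be the exterior algebra on $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$. We extend all operations to decorations with coefficients in $\Lambda$, multiplying the coefficients in the order of the arguments. Put $\omega_I=\alpha_I\beta_I$ and
\[
\cH=\sum_I\omega_IO_I,\qquad\cA=\sum_I\alpha_IO_I,\qquad\cB=\sum_I\beta_IO_I .
\]
Let $\Psi$ act on a class with the set of leaves $K$ as multiplication by $\sum_{j\in K}\alpha_j\beta_j\psi_j$. We write $\cH^k$ for $k$ copies of $\cH$.

We claim that, for $k\ge2$,
\begin{align}\label{eq:vanish}
Z\big([R,Y],\cH^{k-2}\big)=0\qquad\text{for }Y\in\{\cA,\cB,\cH\}\text{ and }R=R_I^i.
\end{align}
We first check that $[Y,\cH]\equiv0$. For $Y=\cH$ this is skew-symmetry. For $K=I\sqcup J$ we have $\alpha_I\omega_J=\alpha_I\alpha_K\beta_J$ and $\beta_I\omega_J=\beta_I\alpha_J\beta_K$. Expanding these expressions as sums over $i\in I$ and $j\in J$, we see that $[\cA,\cH]$ and $[\cB,\cH]$ are $\Lambda$-linear combinations of the left-hand sides of~\eqref{eq:S0}. Now apply~\eqref{eq:res0} and~\eqref{eq:merge} to the first vertex in $F(Y,R,\cH^{k-2})$. The terms with $[Y,\cH]$ vanish, and the remaining term is $Z([Y,R],\cH^{k-2})$. This proves~\eqref{eq:vanish}.

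Next, multiply~\eqref{eq:S1} by $-\alpha_i\beta_j\omega_K$ and sum over all $K$ and all ordered pairs $i\ne j$ in $K$. Since $\alpha_K\omega_K=\beta_K\omega_K=0$, we have
\[
-\alpha_I\beta_J\omega_K=\omega_I\omega_K=\omega_I\omega_J,\qquad-\omega_K\sum_{i\ne j}\alpha_i\beta_j(\psi_i+\psi_j)=2\omega_K\sum_{j\in K}\alpha_j\beta_j\psi_j .
\]
Therefore
\[
\cH\circ\cH+\sum_{I\cap J=\emptyset}\sum_{i\in I}(\alpha_i\beta_J-\beta_i\alpha_J)\,\omega_{I\sqcup J}\,[R_I^i,O_J]\equiv2\Psi\cH .
\]
We also have $\beta_J\omega_{I\sqcup J}=\omega_I\beta_J-\beta_I\omega_J$ and $\alpha_J\omega_{I\sqcup J}=\omega_I\alpha_J-\alpha_I\omega_J$. After summation over $J$, the second term on the left is thus a $\Lambda$-linear combination of $[R_I^i,\cA]$, $[R_I^i,\cB]$ and $[R_I^i,\cH]$. By~\eqref{eq:res1}, \eqref{eq:merge} and~\eqref{eq:vanish},
\[
(k-1)Z(\cH^k)=\binom k2Z(\cH\circ\cH,\cH^{k-2})=k(k-1)\,Z(\Psi\cH,\cH^{k-2})=k\,\Psi Z(\cH^{k-1}).
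\]
The initial value is $Z(\cH)=\omega_{[n]}\DR_g(0,\dots,0)$. With $\omega_\Gamma=\prod_v\omega_{I(v)}$ we conclude that
\begin{align}\label{eq:odd}
\sum_{\Gamma\in\mathsf G^k_{g,n}}\frac{\omega_\Gamma\,Z_\Gamma}{|\Aut\Gamma|}=\frac{Z(\cH^k)}{k!}=(-1)^g\lambda_g\,\omega_{[n]}\frac{\Psi^{k-1}}{(k-1)!}.
\end{align}

\smallskip
\emph{Step 4: determinants.}
Add the row $(1,0,\dots,0)$, with index $0$, to both $A$ and $B$. Substitute $\alpha_j=\sum_{s=0}^{k-1}A_{sj}\xi_s$ and $\beta_j=\sum_{s=0}^{k-1}B_{sj}\eta_s$, where $\xi_s,\eta_s$ are new odd variables, and put $\Omega=\prod_s\xi_s\eta_s$. Then $\omega_{[n]}=\xi_0\eta_0$ and, in terms of the original matrices,
\[
\omega_\Gamma=\det A_\Gamma\det B_\Gamma\cdot\Omega,\qquad\omega_{[n]}\frac{\Psi^{k-1}}{(k-1)!}=\det\big(A\diag(\psi_1,\dots,\psi_n)B^t\big)\cdot\Omega .
\]
So~\eqref{eq:odd} becomes~\eqref{eq:main}.\qed

\section{Graphs without bridges and wheels}\label{sec:wheels}

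From now on we work in the Chow ring. For vectors $a,b$ with $a_{[n]}=b_{[n]}=0$ put
\[
\Theta(a,b)=\sum_{j=1}^na_jb_j\psi_j-\sum_\delta a_{I(\delta)}b_{I(\delta)}\,\delta .
\]
Here $\delta$ runs over the boundary divisors of curves with a separating node, and $I(\delta)$ is the set of leaves on either side of the node. Hain's formula~\cite{Hain,JPPZ} states that $\DR_g(a)=\Theta(a,a)^g/(2^gg!)$ on curves of compact type. Let $\Theta(A,B)$ be the matrix of the classes $\Theta(a,b)$, where $a$ and $b$ run over the rows of $A$ and $B$. A bridge is an edge whose removal disconnects the graph.

\begin{prop}\label{prop:bridgeless}
For $A$ and $B$ as in Theorem~\ref{thm:main},
\begin{align}\label{eq:bridgeless}
\sum_{\substack{\Gamma\in\mathsf G^k_{g,n}\\ \text{without bridges}}}\frac{\det A_\Gamma\det B_\Gamma}{|\Aut\Gamma|}\,Z_\Gamma=(-1)^g\lambda_g\det\Theta(A,B).
\end{align}
\end{prop}

\begin{proof}
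Consider the sum of $\omega_\Gamma Z_\Gamma/|\Aut\Gamma|$ over the graphs without bridges, for all $k$. By inclusion--exclusion it equals the sum over all graphs $\Gamma$ with a subset $S$ of their bridges, taken with the sign $(-1)^{|S|}$. Such a pair is a stable tree $T$ with the set of edges $S$, together with a graph $\Gamma_v$ for each vertex $v$ of $T$. The functions in $W_\Gamma$ vanish on the bridges, and a uniformly random order of the vertices of $\Gamma$ induces independent uniformly random orders on the $\Gamma_v$. Hence $Z_\Gamma=(\mathsf b_T)_*\bigotimes_vZ_{\Gamma_v}$. Apply~\eqref{eq:odd} at each vertex of $T$, with $\alpha=\beta=0$ on the halves of the edges in $S$. The sum becomes
\[
(-1)^g\lambda_g\,e^\Psi\sum_T(-1)^{|E(T)|}\,\omega_T\,(\mathsf b_T)_*1 .
\]
A triangular change of variables gives $\omega_T=\omega_{[n]}\prod_{e\in E(T)}\omega_{I(e)}$, where $I(e)$ is the set of leaves on one side of $e$. Only the divisors $\delta$ with leaves on both sides contribute. They are smooth, and distinct ones intersect transversally along the strata of trees. Since $\omega_I^2=0$, the sum equals
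\[
(-1)^g\lambda_g\,\omega_{[n]}\,e^\Psi\prod_\delta(1-\omega_{I(\delta)}\delta)=(-1)^g\lambda_g\,\omega_{[n]}\exp\Big(\Psi-\sum_\delta\omega_{I(\delta)}\delta\Big).
\]
The substitution of Step 4 gives~\eqref{eq:bridgeless}.
\end{proof}

\begin{rem}
There is no formula of this shape with a general double ramification cycle in place of $(-1)^g\lambda_g$. For $k\geq2$ the graphs without bridges contribute zero on curves of compact type. But for $a=(1,0,-1)$ the class $\DR_1(1,-1,0)\,\Theta(a,a)$ has nonzero degree on the fiber of $\oM_{1,3}\to\oM_{1,1}$ over a smooth curve.
\end{rem}

For $g\geq1$ and $k\ge2$ let $\vec N^k_{g,n}$ be the set of wheels with $k$ vertices. Such a wheel $\Gamma$ consists of a partition of $[n]$ into $k$ nonempty blocks, a cyclic order of the blocks, and genera $g(v)$ with sum $g-1$. Put $D_\Gamma=(\mathsf b_\Gamma)_*\bigotimes_v\DR_{g(v)}(0,\dots,0,1,-1)$, with the zeros at the leaves.

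\begin{cor}\label{cor:wheels}
Let $g\ge1$.
\begin{enumerate}
\item For $k\geq 2$, on the open substack of curves whose dual graph has $h^1\le1$, we have
\begin{align}\label{eq:wheels}
\frac1{(k-1)!}\sum_{\Gamma\in\vec N^k_{g,n}}\det A_\Gamma\det B_\Gamma\,D_\Gamma=\frac{2\,(2g)!}{|B_{2g}|\,(2g-2+k)!}\,\lambda_g\det\Theta(A,B).
\end{align}
After multiplication by $\lambda_{g-1}$ this holds in $\CH^*(\oM_{g,n})$.
\item Relation~\eqref{eq:BSS} holds in $\CH^*(\oM_{g,m})$ for all $m\ge1$. Moreover, for each fixed cyclic order of the leaves, the sum over the genera alone equals its right-hand side.
\end{enumerate}
\end{cor}

\begin{proof}
(1) On this substack only the necklaces survive in~\eqref{eq:bridgeless}, and their vertices are of compact type. For a necklace, $W_\Gamma$ has one coordinate $w$, and Hain's formula gives $Z_\Gamma=\langle w^{2g-2}\rangle_\Gamma D_\Gamma$. Put $\rho=e^{-w}$. An edge contributes $w/(1-\rho)$ or $w\rho/(1-\rho)$ to~\eqref{eq:coef}, according to whether it is an ascent or a descent of $\prec$ along the cycle. Euler's formula for the Eulerian polynomials gives
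\begin{align}\label{eq:euler}
\frac1{k!}\sum_\prec\frac{\rho^{\operatorname{des}(\prec)}}{(1-\rho)^k}=\frac{(\rho\partial_\rho)^{k-1}}{(k-1)!}\,\frac1{1-\rho},
\end{align}
where $\operatorname{des}$ counts the cyclic descents. The integrand, summed over the orders, is even in $w$. Hence
\[
\langle w^{2g-2}\rangle_\Gamma=\frac2{(2\pi\cxi)^{2g}(k-1)!}\int_0^\infty w^{2g-2+k}\sum_{d\ge1}d^{k-1}e^{-dw}\,dw=(-1)^g\frac{|B_{2g}|\,(2g-2+k)!}{(2g)!\,(k-1)!},
\]
where we used $2\zeta(2g)=(2\pi)^{2g}|B_{2g}|/(2g)!$. The sum over the necklaces with the weights $1/|\Aut\Gamma|$ is half of the sum over the wheels. This proves~\eqref{eq:wheels}. The second statement follows by excision, since $\lambda_{g-1}$ vanishes on the strata with $h^1\ge2$.

(2) Let $m\ge2$ and multiply~\eqref{eq:top}, with $n=m$, by $\lambda_{g-1}$. The graphs with $h^1\geq2$ disappear. A vertex with only one edge has positive genus by stability and carries the class $\pm\lambda_{g(v)}$, whose square is zero. If $h^1=1$, then $\lambda_{g-1}$ restricts to $\prod_v\lambda_{g(v)}$, so only the graphs without such vertices survive. These are the necklaces. A tree has at least two such vertices, and each term of the restriction of $\lambda_{g-1}$ contains the top Hodge class of one of them. So the trees disappear too. The computation in (1) now gives~\eqref{eq:BSS}.

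Equation~\eqref{eq:split} with the weights $(0,0,1,-1)$ and $i=1$, $j=2$ says that the sum over the genera does not change when two adjacent vertices of a wheel exchange their leaves. Thus all cyclic orders contribute equally.

For $m=1$ push the relation for $m=2$ forward along the map that forgets the second point. On the left only the term in which the second vertex has genus $0$ survives, since in positive genus the class at that vertex is a pull-back. On the right $\psi_1+\psi_2$ pushes forward to $2g$. This is~\eqref{eq:BSS} for $m=1$.
\end{proof}

\section{The socle intersection numbers}\label{sec:socle}

Faber's formula~\eqref{eq:socle} follows from Corollary~\ref{cor:wheels} by intersection with $\psi$-classes, as in~\cite[Sections 3 and 4]{BSS}. If we do the same with~\eqref{eq:top} itself, then graphs with any number of cycles contribute, and we recover the theorem of Faber--Pandharipande~\cite{FP}.

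\begin{cor}
Define $b_g$ by $\sum_{g\ge0}b_gu^{2g}=\frac{u/2}{\sin(u/2)}$. For $g,n\ge1$ and $d_i\geq 0$ with $\sum_id_i=2g-3+n$,
\[
\int_{\oM_{g,n}}\lambda_g\prod_{i=1}^n\psi_i^{d_i}=\binom{2g-3+n}{d_1,\dots,d_n}b_g .
\]
\end{cor}

\begin{proof}
Both sides satisfy the string equation. Applied to $(d_1+1,d_2,\dots,d_n,0)$, it allows an induction on $n$ with a descending induction on $d_1$. So it suffices to treat the case $n=m+1$, $d_{m+1}=0$ and $d_1,\dots,d_m\ge1$. In this case $(-1)^g$ times the integral is the intersection number of~\eqref{eq:top}, on $\oM_{g,m}$, with $\prod_i\psi_i^{d_i-1}$. We have to show that this number is the coefficient of $\prod_iu_i^{d_i}$ in $U^{m-1}/\varsigma(U)$, where $U=u_1+\dots+u_m$.

By~\cite[Theorem 1]{BSSZ}, for $d=2g'-1+p\ge1$ we have
\[
\int_{\oM_{g',1+p}}\DR_{g'}(0,w_1,\dots,w_p)\,\psi_1^{d-1}=[u^d]\ \frac1{\varsigma(u)}\prod_{j=1}^p\frac{\varsigma(uw_j)}{w_j}.
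\]
This settles the case $m=1$, so let $m\geq2$. Since $P=-\partial_z^2\log\varsigma$, the substitution $[P]$ assigns to an edge between the vertices $i$ and $j$ the series
\[
\log\frac{\varsigma\big(z+\frac{u_i-u_j}2\big)\,\varsigma\big(z-\frac{u_i-u_j}2\big)}{\varsigma\big(z+\frac{u_i+u_j}2\big)\,\varsigma\big(z-\frac{u_i+u_j}2\big)},\qquad z=z_i-z_j .
\]
The sum over the number of parallel edges exponentiates it. By Cauchy's determinant formula, the sum over all graphs, connected or not, is the determinant of the matrix with the entries $1/\varsigma\big(z_i-z_j+\frac{u_i+u_j}2\big)$. The sum over the connected graphs is therefore
\[
F=(-1)^{m-1}\sum_\sigma\prod_{i=1}^m\frac1{\varsigma\big(z_i-z_{\sigma(i)}+\frac{u_i+u_{\sigma(i)}}2\big)},
\]
where $\sigma$ runs over the cycles of length $m$ in $S_m$. By Proposition~\ref{prop:res}, the generating series of our intersection numbers is $\sI(F)$.

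Put $\rho=-e^{-2\pi y}$. We have
\[
\frac1{\varsigma(z)}=-\cxi\int_{\mathbb R}e^{\cxi yz}\frac{\rho^{\epsilon}}{1-\rho}\,dy,
\]
with $\epsilon=0$ for $0<\operatorname{Im}z<2\pi$ and $\epsilon=1$ for $-2\pi<\operatorname{Im}z<0$. Fourier inversion and~\eqref{eq:euler} give
\[
\sI(F)=(-\cxi)^m(2\pi)^{m-1}\int_{\mathbb R}e^{\cxi yU}\Big(-\frac{\partial_y}{2\pi}\Big)^{m-1}\frac1{1-\rho}\,dy=\frac{U^{m-1}}{\varsigma(U)}.
\]
The last equality follows by integration by parts for $0<\operatorname{Im}U<2\pi$, and near $U=0$ by analytic continuation.
\end{proof}

\end{document}
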